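\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\h}{\mathfrak H}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\OO}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\begin{center}
{\LARGE\bf Covariant Localization and\\[2mm] Asymptotic State Conversion\\[2mm] for Noncompact Lie Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the rate at which copies of one quantum state can be converted into copies of another by operations covariant under a noncompact Lie group. The states have finite rank and finite variance, and the representations may be infinite-dimensional. We show that the formula known for compact groups, in terms of quantum geometric tensors, holds whenever finitely many copies of the input can be located on their orbit by a covariant measurement. Without this condition the formula can fail, but one copy of a fixed reference state always restores it. The condition is verified by means of square integrable wavelet transforms of tensor powers. It holds in every unitary representation of the Poincar\'e group and of every connected semisimple group with finite center. For infinite discrete groups it is both necessary and sufficient for the validity of the formula.
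\end{abstract}

\section{Introduction}

A quantum state which breaks a symmetry can serve as a reference frame, such as a clock or a gyroscope \cite{BRS}. The standard measure of its worth is the number of copies of another state, per input copy, that can be made from it by operations respecting the symmetry. For $U(1)$ this rate was studied by Gour and Spekkens \cite{GS} and by Marvian \cite{Ma}, and Marvian and Spekkens \cite{MS} conjectured a criterion for reversible conversion under compact connected Lie groups. Finite groups were treated in \cite{SMT}. Yamaguchi, Mitsuhashi, Shitara and Tajima \cite{YMST} then found the rate between pure states for all compact Lie groups, thereby proving the conjecture, and Yamaguchi and Tajima \cite{YT} extended the formula to mixed states. These general theorems concern compact groups acting on finite-dimensional spaces. They thus exclude the symmetries of space-time and of phase space. To our knowledge the noncompact problem has remained open. For infinite finitely generated groups it is raised explicitly in \cite{SMT}.

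Compactness is used in two ways in the earlier work. A protocol which succeeds along the whole orbit of a state is made covariant by averaging over the group, and the position of the state on its orbit is estimated within a compact set. For a noncompact group the average does not exist, and the formula is in fact false in general. The purpose of this paper is to identify what is missing. We call a state localizable if a covariant measurement on finitely many copies returns a point of the orbit with positive probability, no accuracy being required. Our main result, Theorem \ref{main}, shows that for an arbitrary Lie group the formula of \cite{YT} is always an upper bound, that it is exact for localizable inputs, and that it is exact for all inputs if one copy of a fixed reference state is supplied. We keep the strategy of \cite{YMST}, which is to estimate first and convert afterwards, and we use the compact theorem of \cite{YT} for the local part of the conversion. The new ingredients are a covariant estimator on a noncompact orbit, a method for extracting local conversions from the compact theorem, and the analysis of localizability.

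Section \ref{sec-not} fixes the notation and states the compact theorem. The estimator is constructed in Section \ref{sec-est} and the local conversion in Section \ref{sec-loc}. They are combined in Section \ref{sec-rate}. In Section \ref{sec-wav} we relate localizability to wavelet transforms and prove that it is automatic for a class of semidirect products. Section \ref{sec-ex} treats the Poincar\'e and Weyl-Heisenberg groups, clocks and discrete groups. An auxiliary state is constructed in the Appendix.

\section{Covariant operations and geometric tensors}\label{sec-not}

Throughout, $G$ is a second countable Lie group with Lie algebra $\g$. It may be disconnected or discrete. Hilbert spaces are separable, scalar products are antilinear in the first variable, and representations are unitary and strongly continuous. Projective representations are covered by passing to a central extension. The input and output systems carry representations $U$ on $\h$ and $U'$ on $\h'$, and $G$ acts diagonally on tensor products. The action on operators is written $g\cdot A=U(g)AU(g)^*$, and $G_\rho$ is the stabilizer of a state $\rho$. The trace and Hilbert-Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

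An {\bf operation} is a completely positive, trace non-increasing map $\Lambda$ between spaces of trace class operators. It is a channel if it preserves the trace, and it is {\bf covariant} if $\Lambda(g\cdot A)=g\cdot\Lambda(A)$. A rate $r>0$ is achievable if there are covariant operations $\Lambda_n$ with
\[ \|\Lambda_n(\rho^{\otimes n})-\sigma^{\otimes\lfloor rn\rfloor}\|_1\to0 . \]
The {\bf conversion rate} $R(\rho\to\sigma)$ is the supremum of the achievable rates, or $0$ if there are none. Smaller rates are then achievable by discarding copies.

\begin{rem}
We allow the trace to decrease because, for noncompact $G$, there may be no covariant channel at all between two systems. If there is one, say $\Theta$, then $\Lambda$ is completed to a covariant channel by adding $A\mapsto\Theta(DAD)$, where $D=(1-\Lambda^*(1))^{1/2}$. In this case, and in particular for compact $G$, our rate is the usual one.
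\end{rem}

We call $\rho$ {\bf regular} if it has finite rank and $\ran\rho$ lies in the domain of $dU(X)$ for every $X\in\g$. A pure state is regular exactly when all generators have finite variance. For regular $\rho$ the map $g\mapsto U(g)\rho^{1/2}$ is $C^1$ in the Hilbert-Schmidt norm. The derivative of $g\cdot\rho$ at the identity is $\delta_X\rho=dU(X)\rho+(dU(X)\rho)^*$, and we extend it complex linearly to $Z\in\g_\CC$.

For $0<q<1$ and any state $\tau$, define a semi-inner product on bounded operators by
\[ \langle B,C\rangle_{\tau,q}=(1-q)\tr(\tau B^*C)+q\tr(\tau CB^*) . \]
Choose an eigenbasis of $\rho$, with eigenvalues $\mu_k$. The equation
\begin{equation}\label{score}
 (1-q)B_Z\rho+q\rho B_Z=\delta_Z\rho
\end{equation}
has the finite rank solution $(B_Z)_{kl}=(\delta_Z\rho)_{kl}/((1-q)\mu_l+q\mu_k)$, where entries with $\mu_k=\mu_l=0$ are set to zero. Taking traces gives $\tr(\rho B_Z)=0$. The {\bf metric adjusted quantum geometric tensors} of \cite{YT} are the Hermitian forms
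\[ Q^q_\rho(Z)=q(1-q)\|B_Z\|_{\rho,q}^2
 =\sum_{\mu_k+\mu_l>0}\frac{q(1-q)\,|(\delta_Z\rho)_{kl}|^2}{(1-q)\mu_l+q\mu_k} . \]
They extend continuously to $q\in[0,1]$, are additive under tensor products, and satisfy $Q_\rho^{1-q}(Z)=Q_\rho^q(\bar Z)$. For $0<q<1$ the null space of $Q^q_\rho$ is the complexified Lie algebra $(\g_\rho)_\CC$ of $G_\rho$. For a pure state with vector $\psi$,
\begin{equation}\label{pure}
\begin{split}
 Q^q_\psi(Z)&=qQ_\psi(Z)+(1-q)Q_\psi(\bar Z),\\
 Q_\psi(Z)&=\|(1-|\psi\rangle\langle\psi|)\,dU(Z)\psi\|^2 .
\end{split}
\end{equation}
For regular $\rho$ and $\sigma$ we put
\[ R_*(\rho,\sigma)=\sup\{s\ge0:\ Q^q_\rho\ge sQ^q_\sigma\ \hbox{on }\g_\CC\hbox{ for all }q\in[0,1]\} \]
if $G_\rho\subset G_\sigma$, and $R_*(\rho,\sigma)=0$ otherwise. The compact case can now be stated as follows \cite[Theorem 1]{YT}.

\begin{thm}\label{compact}
If $G$ is a compact Lie group and $\h$, $\h'$ are finite-dimensional, then $R(\rho\to\sigma)=R_*(\rho,\sigma)$ for all states, the conversion being performed by covariant channels.
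\end{thm}

\section{Covariant estimation on the orbit}\label{sec-est}

Let $\rho$ be a state and $\OO=G/G_\rho$ its orbit. We write $o$ for the base point, $\OO^\circ$ for its connected component, and $\rho_y=g\cdot\rho$ for $y=go$. A {\bf covariant measurement} is a positive operator valued measure $E$ on $\OO$ with $E(\OO)\le1$ and $g\cdot E(\Omega)=E(g\Omega)$. The operator $1-E(\OO)$ stands for the event that there is no outcome.

\begin{defn}
The state $\rho$ is {\bf localizable} if, for some $k$, there is a covariant measurement $E$ on $\h^{\otimes k}$ with $\tr(\rho^{\otimes k}E(\OO^\circ))>0$.
\end{defn}

Now let $\rho$ be regular. Then $y\mapsto\rho_y$ is an injective $C^1$ immersion of $\OO$ into the Hilbert space of self-adjoint Hilbert-Schmidt operators. The norm $\|\delta_X\rho\|_2$ defines a $G$-invariant Riemannian metric on $\OO$, which is complete by homogeneity. We denote its distance by $d$, its volume by $dy$, and its open balls by $D(x,a)$. Balls are relatively compact. If $\OO$ is compact, then $\rho$ is localizable, since the normalized volume times the identity is a covariant measurement.

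Fix a smooth unit vector $\eta\ge0$ in ${\rm L}^2(\OO)$ which is a function of $d(o,\cdot)$, is supported in a small ball, and attains its maximum only at $o$. We call $\omega=|\eta\rangle\langle\eta|$ the {\bf reference state}. It is regular and $G_\omega=G_\rho$. It is localizable, because multiplication by indicator functions is a covariant measurement.

The next proposition turns an arbitrarily poor covariant measurement into one with error of order $n^{-1/2}$.

\begin{prop}\label{frame}
Let $\rho$ be regular and $\varepsilon>0$. Suppose that $\rho$ is localizable, or that one copy of $\omega$ is available. Then there is $M$ such that, for all large $n$, some covariant measurement on $\rho^{\otimes n}$, respectively on $\omega\otimes\rho^{\otimes n}$, has an outcome in $D(o,M/\sqrt n)$ with probability at least $1-\varepsilon$.
\end{prop}

\begin{proof}
Fix a radius $a>0$ and let $b$ be the volume of $D(o,a)$. For $x\in\OO$ consider the frame operator
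\[ S_xT=\frac1b\int_{D(x,a)}\tr(\rho_yT)\,\rho_y\,dy \]
on self-adjoint Hilbert-Schmidt operators $T$. Let $\mathcal L_x$ be the closed span of the $\rho_y$ with $y\in D(x,a)$. Then $S_x$ is injective on $\mathcal L_x$ and vanishes on $\mathcal L_x^\perp$. For $y$ in the closure $\bar D(x,a)$, the space $\mathcal L_x$ contains $\rho_y$ and its first derivatives. Hence $y\mapsto S_x\rho_y$ is injective, with injective differential, on this compact set. It follows that
\begin{equation}\label{lip}
 \|S_x\rho_y-S_x\rho_z\|_2\ge c\,d(y,z),\qquad y,z\in\bar D(x,a),
\end{equation}
and by covariance $c>0$ does not depend on $x$. Moreover,
\begin{equation}\label{sep}
 \min_{y\in\bar D(x,a)}\|S_x\rho-S_x\rho_y\|_2>0\qquad\hbox{if }o\notin\bar D(x,a).
\end{equation}
Indeed, $S_x\rho=S_x\rho_y$ means that $\rho_y$ is the projection of $\rho$ onto $\mathcal L_x$. As the two have the same norm, this forces $y=o$.

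Given $x$ and $t\ge2$, we define a measurement $F^x$ on $l$ copies. Measure each copy with $b^{-1}\rho_y\,dy$, $y\in D(x,a)$, which has total mass at most $1$. Put $T_i=\rho_y$ if the $i$-th outcome is $y$, and $T_i=0$ if there is none. Let $\bar T$ be the average of the $T_i$. If the open set
\[ Y=\{y\in D(x,a):\ \|\bar T-S_x\rho_y\|_2<t/\sqrt l\,\} \]
is nonempty, return a uniformly distributed point of it, and otherwise return nothing. By construction $g\cdot F^x(\Omega)=F^{gx}(g\Omega)$.

In the state $\rho^{\otimes l}$ the $T_i$ are independent, have mean $S_x\rho$, and satisfy $\|T_i\|_2\le1$. By Chebyshev's inequality, $\|\bar T-S_x\rho\|_2<t/\sqrt l$ with probability at least $1-t^{-2}$. Call an outcome good if it lies in $D(o,2t/(c\sqrt l))$, and bad otherwise. On the event just described we have the following.
\begin{itemize}
\item If $o\in D(x,a)$, then $Y$ is nonempty.
\item If $o\in\bar D(x,a)$, then every point of $Y$ is good, by (\ref{lip}).
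\item If $o\notin\bar D(x,a)$, then $Y$ is empty for large $l$, by (\ref{sep}).
\end{itemize}

If $\omega$ is available, choose $a$ so that $D(o,a)$ contains the support of $\eta$. Measure the position $x$ of $\omega$ and apply $F^x$ with $l=n$. This is a covariant measurement, and its outcome is good with probability at least $1-t^{-2}$.

If $\rho$ is localizable, choose $E$, $k$ and $a$ with $\tr(\rho^{\otimes k}E(D(o,a)))=2p>0$. A trial consists in measuring $E$ on $k$ copies and, if this gives an outcome $x$, applying $F^x$ to $l$ further copies. A trial has an outcome with probability at least $p$. By Fatou's lemma, the probability of a bad outcome is at most $t^{-2}+o(1)$ as $l\to\infty$. Perform $J$ independent trials with $l=\lfloor n/J\rfloor-k$, and keep the first outcome obtained. This is again covariant, and it gives a good outcome with probability at least
\[ 1-(1-p)^J-Jt^{-2}-o(1). \]
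It remains to choose first $J$ and then $t$ large.
\end{proof}

\section{Local conversion}\label{sec-loc}

Let $\rho$ and $\sigma$ be regular. Near the base point their orbits can be replaced by finite-dimensional models. Let $P$ be the projection onto $\ran\rho$ and let $L$ be the span of $\ran\rho$ and $dU(\g)\ran\rho$. The operator
\[ A_X=dU(X)P-(dU(X)P)^*-P\,dU(X)P \]
is skew-adjoint on $L$ and agrees with $dU(X)$ on $\ran\rho$. Thus $[A_X,\rho]=\delta_X\rho$. Define $L'$ and $A'_X$ from $\sigma$ in the same way. Let $K$ be the product of the unitary groups of $L$ and $L'$, and fix an invariant scalar product on its Lie algebra $\kk$. Put
\[ j(X)=(A_X,A'_X)\in\kk,\qquad W=j(\g). \]
For $w\in\kk$ we write $\rho[w]=e^w\cdot\rho$ and $\sigma[w]=e^w\cdot\sigma$.

\begin{lemma}\label{model}
If $m=O(n)$, then uniformly for $X$ in bounded subsets of $\g$,
\[ \big\|(\exp(X/\sqrt n)\cdot\rho)^{\otimes m}-\rho[j(X)/\sqrt n]^{\otimes m}\big\|_1\to0 , \]
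and the same holds for $\sigma$.
\end{lemma}

\begin{proof}
The Hilbert-Schmidt unit vectors $U(\exp(X/\sqrt n))\rho^{1/2}$ and $e^{A_X/\sqrt n}\rho^{1/2}$ purify the two single-copy states. They differ by $o(n^{-1/2})$, so the real part of their scalar product is $1-o(1/n)$. The scalar product of their $m$-th tensor powers therefore tends to $1$ in modulus.
\end{proof}

Theorem \ref{compact} does not apply directly to these models. The inequalities between the tensors are known only on $W_\CC$, and $W$ need not be a subalgebra. We remedy this with an auxiliary state which is very asymmetric in the directions orthogonal to $W$ and almost symmetric along $W$.

\begin{prop}\label{local}
Let $0<r<R_*(\rho,\sigma)$ and $M,\varepsilon>0$. There are $G_\rho$-covariant operations $\Theta_n$ such that, for all large $n$,
\[ \big\|\Theta_n(\rho_y^{\otimes n})-\sigma_y^{\otimes\lfloor rn\rfloor}\big\|_1\le\varepsilon
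 \qquad\hbox{for all }y\in D(o,M/\sqrt n). \]
Here $\sigma_{go}=g\cdot\sigma$, which is well defined since $G_\rho\subset G_\sigma$.
\end{prop}

\begin{proof}
The points in question have the form $y=\exp(X/\sqrt n)o$, with $X$ in a fixed bounded set. Let $M'$ be a bound for $|j(X)|$ on this set. Choose $r<s'<s<R_*(\rho,\sigma)$.

Regard $\rho$ and $\sigma$ as states for the group $K$, and let $p_q$ and $p_q'$ be the square roots of their tensors on $\kk_\CC$. These seminorms are bounded uniformly in $q$, and $p_q\ge\sqrt s\,p_q'$ on $W_\CC$. If $\zeta^\perp$ denotes the component of $\zeta\in\kk_\CC$ orthogonal to $W_\CC$, the triangle inequality gives $\sqrt s\,p_q'(\zeta)\le p_q(\zeta)+C|\zeta^\perp|$. Hence there is $C'$ with
\[ s'p_q'(\zeta)^2\le p_q(\zeta)^2+C'|\zeta^\perp|^2\qquad\hbox{for all }q\hbox{ and }\zeta . \]
Let $\theta>0$. By Lemma \ref{aux}, some finite-dimensional representation of $K$ has a pure state $\alpha$ with trivial stabilizer such that, for all $q$,
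\[ Q^q_\alpha(\zeta)\ge C'|\zeta^\perp|^2\quad(\zeta\in\kk_\CC),\qquad
 Q_\alpha(w)\le\theta^2|w|^2\quad(w\in W). \]
By additivity, $R_*(\rho\otimes\alpha,\sigma)\ge s'>r$ for the group $K$. Theorem \ref{compact} now provides $K$-covariant channels $\Lambda_n$ converting $(\rho\otimes\alpha)^{\otimes n}$ into $\sigma^{\otimes\lfloor rn\rfloor}$ with error $o(1)$. By covariance, the error is the same after both states are moved by $e^{w/\sqrt n}$.

For $w\in W$, the squared overlap of $\alpha$ and $\alpha[w/\sqrt n]$ is at least $1-Q_\alpha(w)/n$. Therefore
\[ \|\alpha[w/\sqrt n]^{\otimes n}-\alpha^{\otimes n}\|_1\le2\,Q_\alpha(w)^{1/2}\le2\theta|w| . \]
The channel $\Phi_n(A)=\Lambda_n(A\otimes\alpha^{\otimes n})$ thus satisfies
\begin{equation}\label{phi}
 \sup_{w\in W,\ |w|\le M'}\big\|\Phi_n(\rho[w/\sqrt n]^{\otimes n})-\sigma[w/\sqrt n]^{\otimes\lfloor rn\rfloor}\big\|_1\le2\theta M'+o(1).
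\end{equation}

The group $G_\rho$ preserves $L$ and $L'$, so it maps into $K$. The closure of its image is a compact group. This group fixes $\rho$ and $\sigma$, and it preserves $W$ because $j$ is $G_\rho$-equivariant. Averaging $\Phi_n$ over it makes $\Phi_n$ covariant under $G_\rho$ and preserves (\ref{phi}). Let $\Theta_n$ be the compression to $L^{\otimes n}$, followed by the averaged channel and by the inclusion of $L'$ in $\h'$ on each output copy. Lemma \ref{model} finishes the proof, if $2\theta M'<\varepsilon$.
\end{proof}

\section{The conversion rate}\label{sec-rate}

Let $R^\omega(\rho\to\sigma)$ be the rate obtained when the input is $\omega\otimes\rho^{\otimes n}$ instead of $\rho^{\otimes n}$. Note that $\omega$ depends neither on $n$ nor on the target. Clearly $R\le R^\omega$.

We begin with the upper bound. It rests on the monotonicity of quantum Fisher information \cite{Pe}, as does the bound in \cite{YT}. Since Fisher information is not continuous under small errors, we work with truncated test operators.

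\begin{prop}\label{upper}
For regular states, $R^\omega(\rho\to\sigma)\le R_*(\rho,\sigma)$.
\end{prop}

\begin{proof}
Let the rate $r>0$ be achieved by $\tilde\Lambda_n$. Put $m=\lfloor rn\rfloor$ and $\Lambda_n(A)=\tilde\Lambda_n(\omega\otimes A)$. Covariance gives
\begin{equation}\label{moved}
 \|\Lambda_n((g_n\cdot\rho)^{\otimes n})-(g_n\cdot\sigma)^{\otimes m}\|_1\to0
\end{equation}
whenever $\|g_n\cdot\omega-\omega\|_1\to0$. Taking $g_n=h\in G_\rho$ shows that $\|(h\cdot\sigma)^{\otimes m}-\sigma^{\otimes m}\|_1\to0$. Thus $G_\rho\subset G_\sigma$.

For $X\in\g$ put $\tau_n(t)=\rho[tj(X)/\sqrt n]^{\otimes n}$ and $\tau'_n(t)=\sigma[tj(X)/\sqrt n]^{\otimes m}$. By (\ref{moved}) and Lemma \ref{model}, $\|\Lambda_n\tau_n(t)-\tau_n'(t)\|_1\to0$ for each $t$. The generator of $\tau_n(t)$ may be taken to be $n^{-1/2}$ times a sum of $n$ centered copies of $A_X$. Its fourth moment in $\rho^{\otimes n}$ is bounded uniformly in $n$. Hence the second derivative of $\tau_n(t)$ is bounded in trace norm, uniformly in $n$ and $t$, and likewise for $\tau'_n(t)$. Let $\dot\tau_n(X)$ and $\dot\tau'_n(X)$ be the derivatives at $t=0$. Taylor's formula gives
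\[ \limsup_n\|\Lambda_n\dot\tau_n(X)-\dot\tau'_n(X)\|_1\le C|t| \]
for every $t\ne0$. By linearity we conclude that
\begin{equation}\label{deriv}
 \|\Lambda_n\dot\tau_n(Z)-\dot\tau_n'(Z)\|_1\to0,\qquad Z\in\g_\CC .
\end{equation}

Fix $Z$ and $0<q<1$. Let $B$ and $B'$ be the solutions of (\ref{score}) for $\rho$ and $\sigma$, and put $f=\|B\|^2_{\rho,q}$ and $f'=\|B'\|^2_{\sigma,q}$. Let $B_n=n^{-1/2}\sum_iB^{(i)}$ be the normalized sum over the $n$ copies, and define $B'_m$ similarly. Since $B$ and $B'$ have mean zero, $B_n$ and $B_m'$ have squared norms $f$ and $f'$. For every bounded $C$, (\ref{score}) gives
\[ \tr(C^*\dot\tau_n(Z))=\langle C,B_n\rangle_{\rho^{\otimes n},q},\qquad
 \tr(C^*\dot\tau'_n(Z))=\sqrt{m/n}\,\langle C,B'_m\rangle_{\sigma^{\otimes m},q}. \]

Obtain $C_m$ from $B'_m$ by truncating its self-adjoint real and imaginary parts, spectrally, at level $T$. These parts have bounded fourth moments. Thus $\|C_m\|\le2T$ and $\|C_m-B'_m\|_{\sigma^{\otimes m},q}=O(1/T)$, uniformly in $m$. The Cauchy-Schwarz and Kadison-Schwarz inequalities yield
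\[ |\tr(C_m^*\Lambda_n\dot\tau_n(Z))|^2\le f\,\|\Lambda_n^*(C_m)\|^2_{\rho^{\otimes n},q}
 \le f\,\|C_m\|^2_{\Lambda_n(\rho^{\otimes n}),q}. \]
Let $n\to\infty$, using (\ref{moved}) and (\ref{deriv}), and then let $T\to\infty$. The result is $rf'^2\le ff'$, that is, $rQ^q_\sigma(Z)\le Q^q_\rho(Z)$. The endpoints $q=0,1$ follow by continuity.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $G$ be a second countable Lie group and let $\rho$, $\sigma$ be regular states.
\begin{enumerate}
\item[(i)] $R(\rho\to\sigma)\le R^\omega(\rho\to\sigma)=R_*(\rho,\sigma)$.
\item[(ii)] If $\rho$ is localizable, then $R(\rho\to\sigma)=R_*(\rho,\sigma)$.
\item[(iii)] If $\rho$ is not localizable, $\sigma$ is localizable and $G_\sigma=G_\rho$, then $R(\rho\to\sigma)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i) and (ii) it remains to show that every rate $0<r<R_*(\rho,\sigma)$ is achievable. Choose $r<r'<R_*(\rho,\sigma)$ and $\varepsilon>0$. Reserve $n_1=\lceil rn/r'\rceil$ copies for conversion. The other copies are a positive fraction of the total. Apply Proposition \ref{frame} to them, using $\omega$ in case (i). For some $M$ and all large $n$, the outcome $y$ then lies in $D(o,M/\sqrt{n_1})$ with probability at least $1-\varepsilon$.

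Let $\Theta=\Theta_{n_1}$ be given by Proposition \ref{local} for $r'$, $M$ and $\varepsilon$. If the outcome is $y=go$, apply
\[ \Theta^y(A)=g\cdot\Theta(g^{-1}\cdot A) \]
to the reserved copies. This does not depend on the choice of $g$, because $\Theta$ is $G_\rho$-covariant. Since $\Theta^{hy}(h\cdot A)=h\cdot\Theta^y(A)$ and the measurement is covariant, the whole procedure is a $G$-covariant operation.

If $y\in D(o,M/\sqrt{n_1})$, then $z=g^{-1}o$ lies in the same ball, and
\[ \|\Theta^y(\rho^{\otimes n_1})-\sigma^{\otimes\lfloor r'n_1\rfloor}\|_1
 =\|\Theta(\rho_z^{\otimes n_1})-\sigma_z^{\otimes\lfloor r'n_1\rfloor}\|_1\le\varepsilon . \]
The total error is therefore at most $3\varepsilon$. As $\lfloor r'n_1\rfloor\ge\lfloor rn\rfloor$, we may discard the surplus copies. A diagonal choice of $\varepsilon\to0$ shows that $r$ is achievable.

For (iii), let $E$ be a covariant measurement with $\tr(\sigma^{\otimes k}E(\OO^\circ))>0$. If $\Lambda_n$ achieved a positive rate, then $\Lambda_n^*(E(\cdot)\otimes1)$ would be a covariant measurement giving $\OO^\circ$ positive probability in the state $\rho^{\otimes n}$, for large $n$. This is excluded by hypothesis.
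\end{proof}

\begin{cor}\label{iff}
Let $\rho$ be regular and let $Q^1_\rho$ be positive definite on $(\g/\g_\rho)_\CC$. Then $R(\rho\to\sigma)=R_*(\rho,\sigma)$ holds for all regular $\sigma$, in all representations, if and only if $\rho$ is localizable.
\end{cor}

\begin{proof}
The hypothesis makes $Q^q_\rho$ positive definite on the quotient for all $q\in[0,1]$, and hence uniformly so. Therefore $R_*(\rho,\omega)>0$. Apply parts (ii) and (iii) of the theorem, the latter with $\sigma=\omega$.
\end{proof}

\begin{rem}\label{rev}
Let $\rho$ and $\sigma$ be regular and localizable, with nonzero tensors. By the theorem, $R(\rho\to\sigma)R(\sigma\to\rho)=1$ exactly when $G_\rho=G_\sigma$ and $Q^q_\rho=sQ^q_\sigma$ for one $s>0$ and all $q$. For pure states this is the criterion of Marvian and Spekkens \cite{MS}, now without compactness.
\end{rem}

\section{Localizability and wavelet transforms}\label{sec-wav}

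Covariant measurements arise from square integrable matrix coefficients. The construction is classical for irreducible representations \cite{DM}. Tensor powers are reducible, however, so we need wavelet transforms of direct integrals, as in \cite{AFK}. Let $\h_\rho$ be the closed invariant subspace generated by $\ran\rho$. Regularity is not needed in this section.

\begin{prop}\label{wavelet}
Let $N$ be a closed normal subgroup which acts on $\h_\rho$ by a character $\chi$. Suppose that there are $k$ and $w\in\h_\rho^{\otimes k}$ with
\begin{equation}\label{crit}
 \langle w,\rho^{\otimes k}w\rangle>0,\qquad
 \int_{G/N}|\langle U^{\otimes k}(g)w,w\rangle|^2\,dg<\infty .
\end{equation}
Then $\rho$ is localizable. The converse holds if $G_\rho/N$ is compact.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the cyclic subspace of $w$. Consider the wavelet transform
\[ (V_w\xi)(g)=\langle U^{\otimes k}(g)w,\xi\rangle \]
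from $\mathcal C$ to the space of ${\rm Ind}_N^G\chi^k$, on its maximal domain. It is closed, injective and intertwining. It is densely defined, because its domain contains the orbit of $w$. Its polar decomposition gives an intertwining isometry $T$ on $\mathcal C$, which we extend by zero to $\h^{\otimes k}$.

Then $E(\Omega)=T^*1_\Omega T$ is a covariant measurement with values in $G/N$. Its total mass is the projection onto $\mathcal C$, which has positive expectation in $\rho^{\otimes k}$. Right translation of the outcome preserves covariance, so we may assume that the identity component of $G/N$ has positive probability. Now project the outcome to $\OO$.

Conversely, let $E$ localize $\rho$, and compress it to $\h_\rho^{\otimes k}$. Choose a compact set $\Omega\subset\OO$ and a unit vector $\xi\in\ran\rho^{\otimes k}$ such that $w=E(\Omega)\xi$ is not orthogonal to $\xi$. Then
\[ |\langle U^{\otimes k}(g)w,w\rangle|^2=|\langle E(g\Omega)U^{\otimes k}(g)\xi,w\rangle|^2\le\langle w,E(g\Omega)w\rangle . \]
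The preimage $\tilde\Omega$ of $\Omega$ in $G/N$ is compact. By Fubini's theorem, the integral of the right hand side over $G/N$ is at most $\|w\|^2$ times the left Haar measure of $\tilde\Omega^{-1}$.
\end{proof}

Square integrability of tensor powers was studied for real algebraic groups by Howe and Moore \cite{HM} and by Mayer \cite{May}. We need only one suitable vector, but we need it in an arbitrary representation, and we give a direct construction.

One known fact about simple groups will be used. Let $S$ be a connected noncompact simple Lie group with finite center. Let $K_S$ be a maximal compact subgroup and $\Xi$ the Harish-Chandra function, which lies in ${\rm L}^p(S)$ for all $p>2$. For every nontrivial irreducible representation $\pi$ there is an integer $\ell$ such that
\begin{equation}\label{chh}
 |\langle\xi,\pi(s)\xi'\rangle|\le(\dim\langle K_S\xi\rangle\,\dim\langle K_S\xi'\rangle)^{1/2}\,\|\xi\|\,\|\xi'\|\,\Xi(s)^{1/\ell}
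\end{equation}
for all $K_S$-finite vectors $\xi,\xi'$ \cite{Co,CHH}. Here $\langle K_S\xi\rangle$ is the span of the orbit of $\xi$.

\begin{thm}\label{auto}
Let $G=V\rtimes S$, where $S$ is a connected semisimple Lie group with finite center and $V$ is a finite-dimensional real $S$-module without nonzero fixed vectors. The case $V=0$ is allowed. Then every state in every representation of $G$ is localizable. In particular, $R(\rho\to\sigma)=R_*(\rho,\sigma)$ for all regular states.
\end{thm}

\begin{proof}
We may assume that $\h=\h_\rho$ and, passing to a finite cover, that $S$ is a direct product of simple groups. Divide $V$ by the largest subspace acting trivially, which is a submodule. A simple factor acting trivially on $\h$ then acts trivially on $V$, and we omit all such factors. Thus
\[ G=(V\rtimes S')\times S_1\times\dots\times S_e , \]
where each $S_i$ acts nontrivially on $\h$ and $S'$ acts on $V$ with finite kernel. The image of $S'$ in $GL(V)$ is closed, since $S'$ is semisimple. We write $g=(vs',s_1,\dots,s_e)$ and produce decay in $s'$, in $v$ and in the $s_i$, in this order.

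Let $\Pi$ be the spectral measure on $V^*$ defined by $U(v)=\int e^{ip(v)}d\Pi(p)$. We claim that the support of $\tr(\rho\,\Pi(\cdot))$ spans $V^*$. Suppose that it lies in $v^\perp$ for some $v\neq0$, and let $V_1$ be the submodule generated by $v$. For $p\notin V_1^\perp$, the analytic function $s\mapsto p(sv)$ vanishes only on a null set. By Fubini's theorem, $\Pi((sv)^\perp\setminus V_1^\perp)=0$ for almost every $s$, and by covariance the same holds for $s=1$. Hence $\ran\rho$ lies in the invariant subspace $\Pi(V_1^\perp)\h$. So $V_1$ acts trivially, a contradiction.

Choose a basis $p_1,\dots,p_d$ of $V^*$ in this support. Since $V$ has no fixed vectors, compactness of the unit sphere gives $c>0$ and small closed balls $D_j$ about the $p_j$ with two properties.
\begin{enumerate}
\item[(a)] Any choice of one point from each $D_j$ is a basis.
\item[(b)] For each unit vector $u\in V$ there are $j$ and a unit vector $X$ in the Lie algebra of $S'$ such that $p(Xu)\ge c$ for all $p\in D_j$.
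\end{enumerate}
Project a suitable vector of $\ran\rho$ spectrally to a much smaller ball about $p_j$, and smooth it with an approximate identity in $C_c^\infty(S')$. This gives an $S'$-smooth vector $w_j$, not orthogonal to $\ran\rho$, with spectral support in the interior of $D_j$. Put $c_j(g)=\langle w_j,U(g)w_j\rangle$.

If $\prod_jc_j(g)\ne0$, then $s'D_j$ meets $D_j$ for every $j$. By (a), this confines $s'$ to a compact set $\Omega\subset S'$.

Let $s'\in\Omega$ and $v=|v|u\neq0$, and choose $j$ and $X$ as in (b). Put $w'=U(s's_1\cdots s_e)w_j$. Take a fixed smooth cutoff $\beta_j$, supported in $D_j$ and equal to $1$ on the spectral support of $w_j$, and set
\[ \tilde w=\Big(\int\frac{\beta_j(p)}{p(Xu)}\,d\Pi(p)\Big)w_j . \]
The norms of $w'$, $\tilde w$, $dU(X)w'$ and $dU(X)\tilde w$ are bounded independently of $g$. For $w'$ this holds because $\Omega$ is compact and the $S_i$ commute with $S'$. For $\tilde w$ it holds because the multiplier is bounded in $C^1$ and supported in $D_j$. Now differentiate the identity
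\[ \langle\tilde w,U(e^{tX}v)w'\rangle=\langle U(e^{-tX})\tilde w,\;U(v)U(e^{-tX})w'\rangle \]
at $t=0$. The left hand side gives $i|v|c_j(g)$, and the right hand side gives a bounded quantity. Consequently
\begin{equation}\label{dec1}
 \prod_j|c_j(g)|\le C\,(1+|v|)^{-1}\,1_\Omega(s') .
\end{equation}

Next, let $S_i$ be noncompact, and decompose $U|_{S_i}$ as a direct integral of multiples of irreducible representations. Let $\h_\ell$ be the part over those representations which satisfy (\ref{chh}) with exponent $\ell$. It is invariant under $S_i$ and its commutant, and hence under $G$. The $\h_\ell$ together span the orthogonal complement of the $S_i$-fixed vectors. The fixed vectors form a proper $G$-invariant subspace, which therefore does not contain $\ran\rho$. Hence some $\h_\ell$ contains a $K_{S_i}$-finite vector $z_i$ which is not orthogonal to $\ran\rho$. The other factors of $G$ change neither the norm nor the $K_{S_i}$-types of $z_i$. Integrating (\ref{chh}), we obtain
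\begin{equation}\label{dec2}
 |\langle z_i,U(g)z_i\rangle|\le C\,\Xi(s_i)^{1/\ell}\qquad(g\in G).
\end{equation}

Let $w$ be a sufficiently high tensor power of the product of all the $w_j$ and $z_i$. By (\ref{dec1}) and (\ref{dec2}), it satisfies (\ref{crit}) with $N$ trivial. If there are no such vectors, then $G$ is compact and there is nothing to prove.
\end{proof}

\section{Some examples}\label{sec-ex}

\subsection{The Poincar\'e group}

Theorem \ref{auto} applies to $\RR^4\rtimes SL(2,\CC)$, and also to the Euclidean group $\RR^3\rtimes SU(2)$ and to the Lorentz, de Sitter and conformal groups. The conversion rate is thus determined for all regular states of relativistic systems, whatever their masses, spins and particle numbers. For pure states with $G_\psi\subset G_\phi$, (\ref{pure}) gives
\[ R(\psi\to\phi)=\sup\{s\ge0:\ Q_\psi\ge sQ_\phi\}, \]
where $Q_\psi$ and $Q_\phi$ are the unsymmetrized covariance matrices of the ten generators.

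\subsection{The Weyl-Heisenberg group}

The Schr\"odinger representation is square integrable modulo the center, so all its states are localizable by Proposition \ref{wavelet}. Covariant operations are here those which commute with a common displacement of all modes. For the number state $|j\rangle$, the stabilizer is the center, and the tensor takes the value $(j+1)|\alpha|^2+j|\beta|^2$ on $\alpha a^*+\beta a$. Hence
\[ R(|j\rangle\to|l\rangle)=\min\Big\{\frac{j+1}{l+1},\ \frac jl\Big\}\quad(l\ge1),\qquad R(|j\rangle\to|0\rangle)=j+1 . \]

\subsection{Clocks and discrete groups}

Let $G$ be abelian and let $\psi$ be a pure state with spectral measure $\mu$. Apply Proposition \ref{wavelet} with $N=G_\psi$, together with the abelian Plancherel theorem. It follows that $\psi$ is localizable exactly when some convolution power $\mu^{*k}$ is not singular with respect to Haar measure on the coset of $N^\perp$ which carries it. For $G=\RR$ and trivial stabilizer, this is Prokhorov's condition for convergence in total variation in the central limit theorem \cite{Pr}.

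In particular, let $\psi$ be a clock state of finite variance whose energy distribution has an absolutely continuous part. Then its rate of conversion into any pure clock state of finite variance is the ratio of the energy variances. On the other hand, let $\psi$ have the three energies $0,1,\sqrt2$, and let $\phi$ have a Gaussian energy distribution with the same variance. The two states have trivial stabilizers and equal tensors, yet
\[ R(\phi\to\psi)=1,\qquad R(\psi\to\phi)=0 . \]
So localizability cannot be dropped from Remark \ref{rev}.

For a discrete group, $R_*(\rho,\sigma)$ is infinite if $G_\rho\subset G_\sigma$ and zero otherwise. For finite groups this is the law for approximate conversion found in \cite{SMT}, whose authors expected it to extend to finitely generated groups. The hypothesis of Corollary \ref{iff} is empty when $G$ is discrete. Hence, for a finite rank input, the law holds for all finite rank targets if and only if the input is localizable. It fails already for $\mathbb Z$. Let the generator rotate a qubit by an irrational multiple of $\pi$, and let $\psi$ be an equal superposition of the two eigenvectors. Its stabilizer is trivial and its spectral measure is atomic, so its rate of conversion into $\delta_0\in\ell^2(\mathbb Z)$ is zero.

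\section{Conclusion}

For regular states, the only global obstruction to the compact rate formula is the lack of a covariant measurement of position on the orbit. A single reference state removes it for every Lie group, and it is absent for the semisimple, Poincar\'e and Euclidean groups considered above. Two questions remain. We have not determined the unassisted rate for every non-localizable input, since Theorem \ref{main} gives only an upper bound for such inputs outside the case (iii). Nor do we treat states of infinite rank or infinite variance, for which the finite-dimensional models of Section \ref{sec-loc} are not available.

\appendix
\section{Appendix}

We construct here the auxiliary state used in Proposition \ref{local}. The notation $K$, $\kk$ and $\zeta^\perp$ is that of Section \ref{sec-loc}.

\begin{lemma}\label{aux}
Let $W\subset\kk$ be a subspace and let $C',\theta>0$. Some finite-dimensional representation of $K$ has a pure state $\alpha$ with trivial stabilizer such that $Q_\alpha^q=Q_\alpha$ for all $q$, and
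\[ Q_\alpha(\zeta)\ge C'|\zeta^\perp|^2\quad(\zeta\in\kk_\CC),\qquad Q_\alpha(w)\le\theta^2|w|^2\quad(w\in W). \]
\end{lemma}

\begin{proof}
We work in the left regular representation, with normalized Haar measure. Let $v$ be a smooth real unit vector. For $\xi\in\kk$ the derivative $\xi v$ is real and orthogonal to $v$. Hence, for every $q$,
\[ Q^q_v(\xi+i\xi')=\|\xi v\|^2+\|\xi'v\|^2 . \]

The function $f_0(k,k')={\rm Re}\tr k+{\rm Re}\tr k'$ on $K$ attains its maximum only at the identity. For small $\gamma>0$, let $v_0$ be the normalization of the positive function $1+\gamma f_0$. It generates a finite-dimensional representation, and its stabilizer is trivial. Moreover,
\[ c_\gamma|\zeta|^2\le Q_{v_0}(\zeta)\le C\gamma^2|\zeta|^2 , \]
with $c_\gamma>0$ and $C$ independent of $\gamma$.

Take a nonzero real $F\in C_c^\infty(W\oplus W^\perp)$. For small $\delta>0$ define $f$ in exponential coordinates by
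\[ f(\exp(x+y))=b_\delta\,F(x/\delta,\,y/\delta^2),\qquad x\in W,\ y\in W^\perp , \]
where $b_\delta$ is chosen so that $\|f\|=\delta^{3/2}$. On the support of $f$, the generator $\xi$ acts as $-\partial_\xi$ plus a vector field with coefficients $O(\delta|\xi|)$. No nonzero directional derivative of $F$ vanishes identically. Therefore, with constants independent of $\delta$,
\[ \|\xi f\|\le C\delta^{1/2}|\xi|\quad(\xi\in W),\qquad
 \|\xi f\|\ge c\,\delta^{-1/2}|\xi|\quad(\xi\in W^\perp). \]
By the Peter-Weyl theorem we can approximate $f$ in $C^1$ by a real finite sum of matrix coefficients, changing only the constants. Let $v_1$ be the normalization of $1$ plus this approximation. Then
\[ Q_{v_1}(w)\le C\delta|w|^2\quad(w\in W),\qquad
 Q_{v_1}(\zeta)\ge\frac c\delta|\zeta^\perp|^2-C\delta|\zeta|^2\quad(\zeta\in\kk_\CC). \]

Let $\alpha$ be the state with vector $v_0\otimes v_1$. Its stabilizer is trivial and its tensor is $Q_{v_0}+Q_{v_1}$. Choose $\gamma$ with $C\gamma^2\le\theta^2/2$. Then choose $\delta$ with $C\delta\le\min(c_\gamma,\theta^2/2)$ and $c/\delta\ge C'$. Both required inequalities follow.
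\end{proof}

\end{document}
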